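\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Null quadrature domains]{Null quadrature domains and Kato's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Karp and Margulis: the Schwarz potential of a null quadrature domain in $\R^n$ is non-positive, concave and of quadratic growth, and the complement of the domain is convex with analytic boundary. The main observation is that the positive part of each pure second derivative of a Schwarz potential is subharmonic, with no sign assumption on the potential. Concavity then follows from the mean value inequality and one integration by parts, without monotonicity formulas or blow-ups. Free boundary theory is used only for the classical last step from convexity to analyticity.
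\end{abstract}

\maketitle

\section{Introduction}

A \emph{null quadrature domain} is an open set $\Omega\subset\R^n$, $n\ge2$, over which every integrable harmonic function has integral zero. The basic examples are half-spaces and the exteriors of ellipsoids, of paraboloids, and of cylinders over these. That the list is complete was proved by Sakai \cite{Sa} in the plane and by Eberle, Figalli and Weiss \cite{EFW} in all dimensions.

Every null quadrature domain carries a \emph{Schwarz potential}, that is, a solution of
\begin{equation}\label{eq:fbp}
\Delta u=-\chi_\Omega\ \text{ in }\R^n,\qquad u=0\ \text{ on }D:=\R^n\setminus\Omega,
\end{equation}
and this solution satisfies
\begin{equation}\label{eq:growth}
u(x)=o(|x|^3)\quad\text{as }|x|\to\infty .
\end{equation}
The definition gives no information on the sign of $u$. H.~S.~Shapiro conjectured that $D$ is nevertheless convex. Karp and Margulis \cite[Theorem 4.1]{KM2} proved this, together with the concavity of $u$ and the analyticity of $\partial\Omega$. It is through their theorem that the classification in \cite{EFW}, which concerns the obstacle problem, applies to null quadrature domains.

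The known proof has three stages. First, \eqref{eq:growth} is improved to quadratic growth. In \cite{KM2} this uses quasi-balayage, a blow-up argument, the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, and the $C^{1,1}$ estimate of Caffarelli, Karp and Shahgholian \cite[Theorem I]{CKS}. Second, solutions of quadratic growth have a sign \cite[Theorem II]{CKS}, again by the monotonicity formula. Third, solutions with a sign are concave, by a theorem of Caffarelli \cite{Ca2}. Andersson, Lindgren and Shahgholian \cite{ALS} later removed the monotonicity formula from the $C^{1,1}$ estimate. Figalli and Shahgholian \cite{FS} also obtained concavity without it, but under a uniform thickness hypothesis that only half-spaces turn out to satisfy.

We replace all three stages by a direct proof of concavity, from which the sign and the growth follow at once. Fix a direction $e$ and put $w=-\partial^2u/\partial e^2$. Since $w$ vanishes on $D$, for each $t>0$ the function $w+t$ solves a \emph{linear} elliptic equation whose coefficients differ from those of the Laplacian only where $w+t$ is positive. Kato's inequality \cite{Kato} then shows that the negative part $w^-$ is subharmonic. So it is enough to show that the means of $w^-$ over large balls tend to zero, and this takes only elementary estimates of the Newtonian potential.

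Several ingredients come from earlier work. For solutions with a sign, the use of the maximum principle for pure second derivatives goes back to Caffarelli \cite{Ca1}. The distinction between thick and thin complements is that of \cite{CKS,KM2}. Splitting off the potential of $D$, and deducing a decay of the volume of $D$ from one scale to the next, is the method of \cite{ALS}. There the decay is caused by the size of the mean Hessian, and here by its sign. Our energy inequality localizes the classical positivity of the depolarization tensor of a bounded body (cf.\ \cite{LJL}). Bounded sets on which one derivative of the potential is affine, and a monotonicity property for them, are studied in the preprint \cite{Esh}. The step that we have not found in the literature is the subharmonicity of $w^-$ for solutions without a sign.

Section \ref{sec:background} collects standard facts about potentials. Section \ref{sec:second} contains two lemmas on $w$, one local and one at infinity. In Section \ref{sec:geometry} we prove the main theorem, and also the companion result of \cite{KM2} on half-spaces.

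\section{Background and notation}\label{sec:background}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $|A|$ for the Lebesgue measure of $A$. The mean of $f$ over $B_r$ is $(f)_r$, and $f^-=\max\{-f,0\}$. Constants denoted by $C$ depend only on $n$, unless stated otherwise.

Throughout, $\Omega$ is a non-empty open set and its complement satisfies
\[
|D|>0 .
\]
This covers the setting of \cite{KM2}, where $\Omega$ is normalized to be the interior of its closure, so that $D$ contains a ball unless $\Omega=\R^n$. The latter case has to be excluded, since then $x_1x_2-|x|^2/2n$ is a non-concave solution of \eqref{eq:fbp}.

\subsection{The Newtonian potential}

Let $J$ be the fundamental solution of $-\Delta$. For a bounded measurable set $E$, put $V(E)=J*\chi_E$. Then $V(E)\in C^1\cap W^{2,2}_{\rm loc}$, $\Delta V(E)=-\chi_E$, and
\begin{equation}\label{eq:L2}
\int_{\R^n}|\nabla^2V(E)|^2=|E| ;
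\end{equation}
see \cite[Lemma 4.1 and Theorem 9.9 with $p=2$]{GT}. We have $|\nabla J(x)|\le C|x|^{1-n}$, and $\int_A|x-y|^{1-n}dy\le C|A|^{1/n}$ for all $x$ and all measurable $A$. Hence
\begin{equation}\label{eq:grad}
\sup_{\R^n}|\nabla V(E)|\le C|E|^{1/n},\qquad \int_{B_r}|\nabla V(E)|\le Cr|E| .
\end{equation}
Integrating $|J|$ over $B_{3R}$ gives
\begin{equation}\label{eq:size}
\sup_{B_R}|V(E)|\le CR^2\log R\qquad\text{for }E\subset B_{2R},\ R\ge2 .
\end{equation}

\subsection{Schwarz potentials}

By a Schwarz potential of $\Omega$ we mean a continuous distributional solution $u$ of \eqref{eq:fbp}. One usually requires also that $\nabla u=0$ on $D$. We do not need this, and for null quadrature domains it follows from Theorem \ref{thm:main}(ii).

In $B_R$ the function $u-V(\Omega\cap B_R)$ is harmonic, so $u\in C^1\cap W^{2,2}_{\rm loc}$. The gradient of a Sobolev function vanishes a.e.\ on each level set \cite[Lemma 7.7]{GT}. Applying this twice, we get
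\begin{equation}\label{eq:vanish}
\nabla u=0\quad\text{and}\quad\nabla^2u=0\qquad\text{a.e.\ on }\{u=0\}\supset D .
\end{equation}

The next proposition is known \cite{Sa,Ka,KM1}. We include a proof, which uses the kernel of the generalized Newtonian potential of \cite{Ka,KM1}.

\begin{proposition}\label{prop:schwarz}
A null quadrature domain has exactly one Schwarz potential, and this potential satisfies \eqref{eq:growth}.
\end{proposition}

\begin{proof}
The difference of two Schwarz potentials is harmonic in $\R^n$ and vanishes on a set of positive measure, so it is zero.

Let $\mathcal H_2$ be the space of harmonic polynomials of degree at most two. For $|y|>1$ let $P(\cdot,y)\in\mathcal H_2$ be the second order Taylor polynomial of $J(\cdot-y)$ at the origin, and let $P(\cdot,y)=0$ for $|y|\le1$. Put
\[
J_2(x,y)=J(x-y)-P(x,y),\qquad U(x)=\int_\Omega J_2(x,y)\,dy .
\]
For $R\ge2$ and $x\in B_R$ we have $\int_{B_{2R}}|P(x,y)|\,dy\le CR^2\log R$, and Taylor's formula gives $|J_2(x,y)|\le CR^3|y|^{-n-1}$ for $|y|\ge2R$. Thus $J_2(x,\cdot)$ is integrable, and in $B_R$ the function $U-V(\Omega\cap B_{2R})$ is harmonic and bounded by $CR^2\log R$. So $U$ is continuous, $\Delta U=-\chi_\Omega$, and $U(x)=O(|x|^2\log|x|)$ by \eqref{eq:size}.

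Suppose that finitely many points $p_j\in D$ and numbers $\lambda_j$ satisfy $\sum\lambda_jq(p_j)=0$ for all $q\in\mathcal H_2$. Then $\sum\lambda_jJ_2(p_j,y)=\sum\lambda_jJ(p_j-y)$ is integrable and harmonic in $\Omega$, whence $\sum\lambda_jU(p_j)=0$. Since $\mathcal H_2$ is finite dimensional, it follows that $U$ agrees on $D$ with some $q\in\mathcal H_2$. Take $u=U-q$.
\end{proof}

\section{Second derivatives of Schwarz potentials}\label{sec:second}

Let $u$ be a Schwarz potential and $e$ a unit vector. We rotate the coordinates so that $e=e_n$, and write
\[
w=-\partial_n^2u,\qquad \Delta'=\partial_1^2+\dots+\partial_{n-1}^2 .
\]
Then $w\in L^2_{\rm loc}$, and $w=0$ a.e.\ on $D$ by \eqref{eq:vanish}.

We use Kato's inequality one variable at a time: for smooth $f$,
\begin{equation}\label{eq:kato}
\partial_i^2(f^-)\ge-\chi_{\{f<0\}}\,\partial_i^2f
\end{equation}
in the sense of distributions. To see this, take smooth convex functions $\Phi_k$ that vanish on $[0,\infty)$ and have $\Phi_k'=-1$ on $(-\infty,-1/k]$, and let $k\to\infty$ in $\partial_i^2\Phi_k(f)\ge\Phi_k'(f)\,\partial_i^2f$.

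\begin{lemma}\label{lem:sub}
The function $w^-$ is subharmonic, that is, $\Delta w^-\ge0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $t>0$ and a ball $B$, and put
\[
v=tx_n-\partial_nu,\qquad z=\partial_nv=w+t,\qquad a=1+\chi_D/t .
\]
Since $z=t$ a.e.\ on $D$,
\begin{equation}\label{eq:az}
az=z+\chi_D\qquad\text{and}\qquad az^-=z^- .
\end{equation}
Differentiating $\Delta u=\chi_D-1$ gives $\Delta v+\partial_n\chi_D=0$. By the first identity in \eqref{eq:az}, this says that $v\in W^{1,2}(B)$ is a weak solution of
\[
\Delta'v+\partial_n(a\,\partial_nv)=0 .
\]

Let $a_k$ be mollifications of $a$, so that $1\le a_k\le1+1/t$ and $a_k\to a$ a.e. Let $v_k\in v+W^{1,2}_0(B)$ solve the same equation with $a_k$ in place of $a$. This solution exists and is smooth in $B$ \cite[Theorem 8.3 and Corollary 8.11]{GT}. Testing the difference of the two equations with $v_k-v$, we obtain
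\[
\|\nabla(v_k-v)\|_{L^2(B)}\le\|(a-a_k)z\|_{L^2(B)},
\]
and the right side tends to zero by dominated convergence. Hence $z_k:=\partial_nv_k\to z$ in $L^2(B)$.

Differentiating the equation for $v_k$ gives $\Delta'z_k+\partial_n^2(a_kz_k)=0$. The smooth functions $z_k$ and $a_kz_k$ are negative on the same set, so \eqref{eq:kato} yields
\[
\Delta'(z_k^-)+\partial_n^2(a_kz_k^-)\ge-\chi_{\{z_k<0\}}\bigl(\Delta'z_k+\partial_n^2(a_kz_k)\bigr)=0 .
\]
By the second identity in \eqref{eq:az}, both $z_k^-$ and $a_kz_k^-$ converge to $z^-$ in $L^2(B)$. Therefore $\Delta\bigl((w+t)^-\bigr)\ge0$ in $B$. Now let $t\to0$.
\end{proof}

\begin{remark}
The proof is local. If $u$ solves \eqref{eq:fbp} only in a ball, the lemma and the mean value inequality bound $\nabla^2u$ from above on smaller balls, and $\Delta u\ge-1$ then bounds it from below. So the interior $C^{1,1}$ regularity of \cite{CKS} is a by-product of Lemma \ref{lem:sub}. We shall not use this.
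\end{remark}

To describe $w$ on large balls, we put
\[
\delta(r)=\sup_{\rho\ge r}\frac{|D\cap B_\rho|}{|B_\rho|}\le1,\qquad F_r=\partial_nV(D\cap B_{4r}).
\]

\begin{lemma}\label{lem:split}
If $u$ satisfies \eqref{eq:growth}, then for each $r>0$ there is a number $c_r$ such that
\begin{gather}
|w-\partial_nF_r-c_r|\le C\delta(r)\quad\text{a.e.\ in }B_{2r},\label{eq:split}\\
(|w-c_r|)_r\le C\delta(r)^{1/2}.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
For $R>4r$ the function $h_R=u+V(D\cap B_R)+|x|^2/2n$ is harmonic in $B_R$. By \eqref{eq:growth} and \eqref{eq:size}, $\sup_{B_R}|h_R|=o(R^3)$. Hence its third derivatives tend to zero uniformly on $B_{2r}$ as $R\to\infty$. In $B_{2r}$ we have
\[
H:=w-\partial_nF_r=\frac1n-\partial_n^2h_R+\partial_n^2V\bigl(D\cap(B_R\setminus B_{4r})\bigr).
\]
The right side is smooth there, and $H$ does not depend on $R$. Differentiating and letting $R\to\infty$, we find
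\[
\sup_{B_{2r}}|\nabla H|\le C\int_{D\setminus B_{4r}}\frac{dy}{|y|^{n+1}}
\le C\sum_{k\ge2}\frac{|D\cap B_{2^{k+1}r}|}{(2^kr)^{n+1}}\le\frac{C\delta(r)}r .
\]
This proves \eqref{eq:split} with $c_r=H(0)$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, $(|\partial_nF_r|)_r\le C\delta(r)^{1/2}$, and \eqref{eq:osc} follows.
\end{proof}

\section{The geometry of null quadrature domains}\label{sec:geometry}

We can now prove the theorem of Karp and Margulis.

\begin{theorem}\label{thm:main}
The Schwarz potential $u$ of a null quadrature domain $\Omega$ and the complement $D=\R^n\setminus\Omega$ have the following properties.
\begin{enumerate}
\item[{\rm(i)}] $|u(x)|\le\frac12\dist(x,D)^2$ for all $x$. In particular $|u(x)|\le C(1+|x|)^2$, with $C$ depending on $\Omega$.
\item[{\rm(ii)}] $u\le0$ in $\R^n$.
\item[{\rm(iii)}] $u$ is concave: $\partial^2u/\partial e^2\le0$ for every unit vector $e$.
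\item[{\rm(iv)}] $D$ is convex, and $\partial\Omega$ is a real analytic hypersurface.
\end{enumerate}
\end{theorem}

We begin with (iii), keeping the notation of Section \ref{sec:second}. Lemma \ref{lem:split} applies to $u$ by Proposition \ref{prop:schwarz}. By Lemma \ref{lem:sub} the means $(w^-)_r$ are non-decreasing in $r$, so they have a limit
\[
m=\lim_{r\to\infty}(w^-)_r\in[0,\infty].
\]
The mean value inequality on $B_r(x)$ gives $w^-(x)\le(1+|x|/r)^n(w^-)_{r+|x|}$ for a.e.\ $x$, and therefore
\begin{equation}\label{eq:m}
w^-\le m\quad\text{a.e.\ in }\R^n .
\end{equation}
Thus (iii) amounts to $m=0$. The function $\delta(r)$ decreases to the upper density of $D$ at infinity. We call $D$ \emph{thick} if this density is positive, and \emph{thin} if it is zero.

\subsection{Thick complements}

\begin{lemma}\label{lem:thick}
If $D$ is thick, then $m=0$.
\end{lemma}

\begin{proof}
There are $\theta\in(0,1)$ and arbitrarily large radii $r$ with $|D\cap B_r|\ge\theta|B_r|$. Since $w=0$ a.e.\ on $D$, for these radii \eqref{eq:osc} gives first $\theta|c_r|\le C$ and then $(|w|)_r\le C/\theta$. Hence $m<\infty$. For the same radii \eqref{eq:m} gives $(w^-)_r\le(1-\theta)m$. So $m\le(1-\theta)m$, and $m=0$.
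\end{proof}

\subsection{Thin complements}

\begin{lemma}\label{lem:thin}
If $D$ is thin, then $m=0$.
\end{lemma}

\begin{proof}
Suppose that $m>0$, and fix $\gamma$ with $0<2\gamma<m$. Since $\delta(r)\to0$, \eqref{eq:osc} shows that $c_r^-\to m$, so $c_r\le-2\gamma$ for large $r$. As $w=0$ a.e.\ on $D$, it follows from \eqref{eq:split} that for all large $r$
\begin{equation}\label{eq:wrong}
\partial_nF_r\ge\gamma\quad\text{a.e.\ on }D\cap B_{2r}.
\end{equation}

Write $E=D\cap B_{4r}$ and $F=F_r$. Choose $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Testing the equation $\Delta F=-\partial_n\chi_E$ with $\eta^2F$ gives
\[
\int_E\eta^2\partial_nF+\int|\nabla(\eta F)|^2=\int F^2|\nabla\eta|^2-2\int_E\eta F\,\partial_n\eta .
\]
We bound the left side from below by \eqref{eq:wrong}, and the right side from above by \eqref{eq:grad}:
\[
\gamma|D\cap B_r|\le C\sup|F|\Bigl(\frac1{r^2}\int_{B_{2r}}|F|+\frac{|E|}r\Bigr)
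\le C\,\frac{|E|^{1/n}}r\,|E| .
\]
Since $|E|^{1/n}/r\to0$, we conclude that $|D\cap B_{4r}|\ge4^n|D\cap B_r|$ for all $r$ beyond some $r_0$. We may take $r_0$ so large that $|D\cap B_{r_0}|>0$. Then the density of $D$ in $B_{4^kr_0}$ is positive and non-decreasing in $k$, which is impossible for a thin set.
\end{proof}

\subsection{The shape of the complement}

For analyticity we use, as do \cite{CKS,KM2}, the classical local regularity theorem for the obstacle problem. It is the only result on free boundaries that we need.

\begin{theorem}[Caffarelli \cite{Ca1}, Kinderlehrer--Nirenberg \cite{KN}; see {\cite[Ch.~2]{Fr}}]\label{thm:reg}
Let $U\ge0$ be a $C^{1,1}$ solution of $\Delta U=\chi_{\{U>0\}}$ near a point $x_0\in\partial\{U>0\}$. If $\{U=0\}$ has positive lower Lebesgue density at $x_0$, then $\partial\{U>0\}$ is a real analytic hypersurface near $x_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
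Lemmas \ref{lem:thick} and \ref{lem:thin} and inequality \eqref{eq:m} prove (iii). By \eqref{eq:vanish} there is a point where $u$ and $\nabla u$ both vanish, so concavity gives (ii). Every point of $D$ is then a maximum point of $u$, and $\nabla u=0$ on $D$. From $\nabla^2u\le0$ and $\Delta u\ge-1$ we get $-I\le\nabla^2u\le0$. Thus $u\in C^{1,1}$, and Taylor's formula at a point of $D$ nearest to $x$ gives (i).

The set $Z=\{u=0\}=\{u\ge0\}$ is closed and convex, and it contains $D$. Having positive measure, it is the closure of its interior. That interior does not meet $\Omega$, where $\Delta u=-1$. Hence $Z=D$, and $D$ is convex. A convex set with interior points has positive lower density at each boundary point, so Theorem \ref{thm:reg} with $U=-u$ completes the proof of (iv).
\end{proof}

The half-space theorem of \cite{KM2} also follows without a blow-up.

\begin{theorem}\label{thm:half}
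If the complement of a null quadrature domain is thick, then the domain is a half-space.
\end{theorem}

\begin{proof}
Thickness does not depend on the choice of origin. As $D$ is convex, we may assume that $0\in D\subset\{x_n\le0\}$. As $\rho\to\infty$ the sets $\rho^{-1}D$ decrease to a convex cone $K\subset D$, and $|K\cap B_1|=\lim\rho^{-n}|D\cap B_\rho|>0$. So $K$ contains a ball $B_\eps(b)$.

If $\xi\in B_\eps(b)$ and $x\in\R^n$, then $x+s\xi\in K$ for all large $s$, and concavity gives $\xi\cdot\nabla u(x)\ge0$. Therefore $v:=b\cdot\nabla u\ge\eps|\nabla u|$. For $x\in\Omega$ let $B$ be the ball with center $x$ and radius $\dist(x,D)$. Since $v$ is harmonic in $B$, the divergence theorem and the mean value property give
\[
\eps|B|=-\eps\int_{\partial B}\partial_\nu u\le\int_{\partial B}v=\operatorname{area}(\partial B)\,v(x).
\]
Thus $v\ge(\eps/n)\dist(\cdot,D)$ in $\R^n$.

The function $v$ is continuous, non-negative and harmonic in $\{x_n>0\}$, so it majorizes there the Poisson integral of its values on $\Pi=\{x_n=0\}$. Consequently
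\[
\int_\Pi\frac{\dist(y,D)}{(1+|y|)^n}\,dy<\infty .
\]
By convexity, $\dist(sy,D)\ge s\dist(y,D)$ for $s\ge1$. If $\Pi$ met $\Omega$, then $\dist(y,D)$ would exceed a positive multiple of $|y|$ for all large $y$ in an open cone of $\Pi$, and the integral would diverge. Hence $\Pi\subset D$. The convex set $D$ also contains the ray through $b$, and $b_n<0$. So $D=\{x_n\le0\}$.
\end{proof}

\begin{thebibliography}{KM2}

\bibitem[ACF]{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[ALS]{ALS} J.~Andersson, E.~Lindgren and H.~Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. \textbf{66} (2013), 245--262.

\bibitem[Ca1]{Ca1} L.~A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. \textbf{139} (1977), 155--184.

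\bibitem[Ca2]{Ca2} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CKS]{CKS} L.~A. Caffarelli, L.~Karp and H.~Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. \textbf{151} (2000), 269--292.

\bibitem[EFW]{EFW} S.~Eberle, A.~Figalli and G.~S. Weiss, \emph{Complete classification of global solutions to the obstacle problem}, Ann. of Math. \textbf{201} (2025); arXiv:2208.03108.

\bibitem[Esh]{Esh} \emph{An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate}, preprint, arXiv:2612.48237.

\bibitem[FS]{FS} A.~Figalli and H.~Shahgholian, \emph{A general class of free boundary problems for fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 269--286.

\bibitem[Fr]{Fr} A.~Friedman, \emph{Variational principles and free-boundary problems}, Wiley, New York, 1982.

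\bibitem[GT]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[Ka]{Ka} L.~Karp, \emph{Generalized Newton potential and its applications}, J. Math. Anal. Appl. \textbf{174} (1993), 480--497.

\bibitem[KM1]{KM1} L.~Karp and A.~S. Margulis, \emph{Newtonian potential theory for unbounded sources and applications to free boundary problems}, J. Anal. Math. \textbf{70} (1996), 1--63.

\bibitem[KM2]{KM2} L.~Karp and A.~S. Margulis, \emph{Null quadrature domains and a free boundary problem for the Laplacian}, Indiana Univ. Math. J. \textbf{61} (2012). We refer to the arXiv version of March 2010.

\bibitem[Kat]{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[KN]{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

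\bibitem[LJL]{LJL} L.~Liu, R.~D. James and P.~H. Leo, \emph{New extremal inclusions and their applications to two-phase composites}, preprint, 2007.

\bibitem[Sa]{Sa} M.~Sakai, \emph{Null quadrature domains}, J. Anal. Math. \textbf{40} (1981), 144--154.

\end{thebibliography}

\end{document}
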